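\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,geometry,hyperref}
\setlist[enumerate]{label=\alph*)}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\define}{\vcentcolon=}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Blow-up of compact sets for smooth monotone SDEs\\ and a stochastic Gronwall inequality for the mean width}
\author{Claude}
\date{Autonomous unpublished manuscript}

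\begin{document}
\maketitle

\begin{abstract}
We show that the global monotonicity condition does not prevent an SDE with smooth coefficients from carrying a compact set to infinity in finite time. In every dimension $d\ge4$ we construct an autonomous SDE, driven by finitely many Brownian motions, for which this happens although any two solutions approach each other exponentially fast. Its coefficients are smooth and all their derivatives grow at most polynomially. The construction works for the $L^q$ version of the monotonicity condition whenever $2\le q<(d+1)/2$. Hence the exponent $d-1$ in the strong completeness criterion of Li (1994) is of the right order.

In the opposite direction, we prove a sharp stochastic Gronwall inequality for the mean width of the image of a set. It yields a criterion for strong completeness that only involves the transversal part of the noise. For scalar diffusion coefficients, monotonicity implies strong completeness in every dimension.

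The tail bound for the mean width uses Lenglart domination, as does the approach of Geiss (2021) to stochastic Gronwall inequalities with supremum.
\end{abstract}

\noindent\textbf{MSC2020 subject classifications:} 60H10, 60G44, 37H10, 52A20

\tableofcontents

\section{Introduction}

In this article we study whether the solutions of
\begin{equation}\label{eq:sde}
\dd X^x_t=b(X^x_t)\,\dd t+\sigma(X^x_t)\,\dd W_t,\qquad X_0^x=x\in\R^d,
\end{equation}
exist globally for all initial values \emph{simultaneously}. The coefficients are locally Lipschitz, so a continuous local flow always exists. The only possible obstruction to a global flow is that some random, exceptional initial values escape to infinity. If this does not happen, the SDE is called \emph{strongly complete}.

A standard hypothesis for SDEs with superlinear coefficients is
\begin{equation}\label{eq:mono}
2\langle x-y,b(x)-b(y)\rangle+(q-1)|\sigma(x)-\sigma(y)|_F^2\le K|x-y|^2\qquad\forall x,y\in\R^d.
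\end{equation}
For $q=2$ this is the \emph{global monotonicity condition}, see \cite{Krylov}. Combined with polynomial bounds on the derivatives, \eqref{eq:mono} is a common setting for numerical analysis, see e.g.\ \cite{Sabanis}. It implies that each solution is global and is Lipschitz in $L^q$ as a function of $x$.

\bigskip
\textbf{Results in the literature on strong completeness:}
Globally Lipschitz coefficients generate a global flow \cite{Kunita}. Cox, Hutzenthaler and Jentzen \cite{CHJ} and Scheutzow and Schulze \cite{SS} combine Gronwall type estimates with Kolmogorov's continuity theorem, and their criteria cover \eqref{eq:mono} for $q>d$. For $C^2$ coefficients the best known exponent comes from Li \cite[Theorem 4.1]{Li}: if one solution is global and the running supremum of the derivative flow has a locally bounded moment of some order $p>d-1$, then the SDE is strongly complete. This covers \eqref{eq:mono} for $q>d-1$. In particular, monotonicity suffices for smooth coefficients if $d\le2$. See Li and Ying \cite{LY} for a recent overview and further criteria.

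\bigskip
\textbf{Results in the literature on counterexamples:}
Elworthy \cite{Elworthy} found a smooth SDE with global solutions which is not strongly complete. Li and Scheutzow \cite{LS} gave an example with bounded smooth coefficients. For examples with additive noise and a strongly sheared drift see Chemnitz, Engel and Scheutzow \cite{CES} and the discussion in \cite{LY}. These examples are planar, so by Li's theorem they are not monotone. To our knowledge it has remained open whether smooth monotone SDEs are always strongly complete, and whether the exponent in \eqref{eq:mono} has to grow with the dimension at all.

\bigskip
\textbf{Results of this article:}
We answer both questions. The following is a short version of Theorem \ref{thm:blowup}.

\begin{theorem}[Smooth monotone SDEs need not be strongly complete]
Let $d\ge4$ and $2\le q<(d+1)/2$. There exist smooth coefficients with polynomially bounded derivatives which satisfy \eqref{eq:mono} for some $K<0$ and for which \eqref{eq:sde} is not strongly complete.
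\end{theorem}

The noise in this example is very anisotropic, and this cannot be avoided. Theorem \ref{thm:width} proves strong completeness if the noise term in \eqref{eq:mono} is replaced by $d-1$ times the largest variance in a direction orthogonal to $x-y$. For isotropic noise, this condition follows from monotonicity, see Section \ref{sec:special}.

The range $(d+1)/2\le q\le d-1$ is not decided by our results. For $q=2$ this leaves only the dimension $d=3$.

\bigskip
\textbf{Connection with stochastic Gronwall inequalities:}
Geiss \cite{Geiss} treats a running supremum in a Gronwall inequality by passing to a power of the supremum, written as an integral over levels. This integral satisfies an inequality without supremum at all bounded stopping times, so that Lenglart's concept of domination \cite{Lenglart} gives bounds which do not involve the martingale. Our treatment of the supremum over initial values is similar in form, with an integral over directions instead of levels. The resulting functional is the mean width. Its monotonicity under deterministic contractions is due to Sudakov \cite{Sudakov} and Alexander \cite{Alexander}, and our smoothing of the maximum is that of Chatterjee \cite{Chatterjee}.

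The sharpness example \cite[Lemma 3.5]{Geiss}, whose idea is credited there to Scheutzow, concatenates fast gambler's ruin phases, each of which attains the $1/u$ tail of a non-negative martingale. Our counterexample has similar phases, many of which run in parallel. As in \cite{LS}, it is a family of scalar diffusions indexed by a frozen coordinate, here the direction $x/|x|$. The new point is that monotonicity leaves room for this. An inward drift that sets in outside a sphere also contracts tangentially, because the sphere is curved. At height $z$ above the unit sphere, this contraction pays for independent noises on caps of radius $\sqrt z$. Heuristically, there are $z^{-(d-1)/2}$ caps, a diffusion makes $z^{-1}$ excursions to height $z$, and each excursion reaches height one with probability almost $z^q$. The product is large when $q<(d+1)/2$.

\section{Notation, assumptions and overview}

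We work on a filtered probability space which satisfies the usual conditions and carries an $m$-dimensional Brownian motion $W$. The coefficients $b\colon\R^d\to\R^d$ and $\sigma\colon\R^d\to\R^{d\times m}$ are locally Lipschitz, $d\ge2$, and $X^x$ is the maximal solution of \eqref{eq:sde}. Strong completeness means that every $X^x$ is global and that $(t,x)\mapsto X_t^x$ has a continuous modification.

\subsection{Assumptions}

\begin{defi}[Assumption $\M_q$]
Let $q\ge2$. We say that $\M_q$ holds with constant $K\in\R$ if \eqref{eq:mono} is satisfied.
\end{defi}

\begin{defi}[Assumption $\M_\perp$]
We say that $\M_\perp$ holds with constant $K\in\R$ if for all $x,y\in\R^d$ and all unit vectors $\nu\perp x-y$
\[
2\langle x-y,b(x)-b(y)\rangle+(d-1)|(\sigma(x)-\sigma(y))^T\nu|^2\le K|x-y|^2.
\]
\end{defi}

Under $\M_2$ all solutions are global, since monotonicity implies the growth condition of \cite[Proposition 2.1]{SS}, as shown in the appendix of that paper. Under $\M_q$, It\^o's formula shows that $\e^{-qKt/2}|X^x_t-X^y_t|^q$ is a supermartingale.

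\subsection{Notation}

\textbf{Norms:} We write $|\cdot|$ for the Euclidean norm, $|\cdot|_F$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. For a random variable $Y$ we set $\|Y\|_p\define\E[|Y|^p]^{1/p}$.

\medskip\noindent
\textbf{Width:} Let $\mu$ be the uniform probability measure on $\Sph$. For a non-empty bounded set $S\subset\R^d$ let
\[
\w(S)\define\int_{\Sph}\sup_{x\in S}\langle\nu,x\rangle\,\mu(\dd\nu),
\]
which is half the mean width of its convex hull. Considering two-point subsets gives
\begin{equation}\label{eq:diam}
\w(S)\ge\tfrac12\diam(S)\int|\nu_1|\,\mu(\dd\nu).
\end{equation}

\subsection{Overview of the results}

\begin{center}
\def\arraystretch{1.4}
\begin{tabular}{|l|l|l|}\hline
Smooth coefficients with & Strongly complete & Counterexample\\\hline
$\M_q$ & $q>d-1$, see \cite{Li} & $q<(d+1)/2$, Theorem \ref{thm:blowup}\\\hline
$\M_2$ & $d\le2$, see \cite{Li} & $d\ge4$, Theorem \ref{thm:blowup}\\\hline
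$\M_\perp$ and one global solution & all $d$, Theorem \ref{thm:width} & none\\\hline
$\M_2$ and $\sigma=g\,\mathrm{Id}$ & all $d$, Corollary \ref{cor:iso} & none\\\hline
\end{tabular}
\end{center}

\section{Main results}

\subsection{A stochastic Gronwall inequality for the mean width}

\begin{theorem}[Gronwall inequality for the mean width]\label{thm:width}
Let $\M_\perp$ hold and assume that $X^{x_0}$ is global for some $x_0$. Then \eqref{eq:sde} is strongly complete. Moreover, let $S$ be non-empty and compact, and let $S_t$ be its image under the continuous modification. Then for all bounded stopping times $\tau$
\begin{equation}\label{eq:dom}
\E\big[\e^{-K\tau/2}\w(S_\tau)\big]\le\w(S),
\end{equation}
and for all $u>0$ and $p\in(0,1)$
\begin{equation}\label{eq:tail}
\PP\Big[\sup_{t\ge0}\e^{-Kt/2}\w(S_t)>u\Big]\le\frac{\w(S)}u,\qquad
\Big\|\sup_{t\ge0}\e^{-Kt/2}\w(S_t)\Big\|_p\le(1-p)^{-1/p}\,\w(S).
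\end{equation}
\end{theorem}

\begin{remark}[Sharpness of the constant $d-1$]
Let $b=0$ and let the noise be $\sum_{i<j}(x_ie_j-x_je_i)\,\dd W^{ij}$. Then $|(\sigma(x)-\sigma(y))^T\nu|=|x-y|$ for unit vectors $\nu\perp x-y$, and the flow multiplies all distances by $\e^{(d-1)t/2}$. So \eqref{eq:dom} is an equality with $K=d-1$, and it becomes false if $d-1$ is replaced by a smaller constant in $\M_\perp$.
\end{remark}

\subsection{Blow-up of compact sets under monotonicity}

\begin{theorem}[Blow-up of compact sets]\label{thm:blowup}
Let $d\ge4$ and $2\le q<(d+1)/2$. There exist $m\in\mathbb N$ and coefficients $b,\sigma$ with the following properties.
\begin{enumerate}
\item They are of class $C^\infty$, and each of their derivatives grows at most polynomially.
\item $\M_q$ holds with a constant $K<0$. In particular, all solutions are global and
\[
\|X^x_t-X^y_t\|_q\le\e^{Kt/2}|x-y|.
\]
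\item Let $\Theta$ be a countable dense subset of $\Sph$. For all $t_0,\varepsilon_0>0$ there is an $r>0$ with
\[
\PP\Big[\sup_{\theta\in\Theta}\,\sup_{t\le t_0}|X^{r\theta}_t|=\infty\Big]\ge1-\varepsilon_0.
\]
In particular, \eqref{eq:sde} is not strongly complete.
\end{enumerate}
\end{theorem}

\begin{remark}[Synchronization]
In both theorems $K$ may be negative. Under $\M_\perp$ the diameter of $S_t$ then tends to zero exponentially fast, almost surely, by \eqref{eq:diam} and \eqref{eq:tail}. Under $\M_q$ this is true for every finite set $S$, but by Theorem \ref{thm:blowup} it can fail for a sphere.
\end{remark}

\section{Proofs of the results of Section 3}

\subsection{Proof of the mean width inequality}

We need Lenglart's inequality only for a constant dominating process, cf.\ \cite[Lemma 4.2 and Corollary 5.4]{Geiss}. It follows by stopping at the first passage above $u$ and then integrating the bound $\min\{1,H/u\}$.

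\begin{lemma}[Domination by a constant]\label{lem:lenglart}
Let $Y\ge0$ be continuous and adapted, and let $H$ be a constant with $\E[Y_\tau]\le H$ for all bounded stopping times $\tau$. Then $\PP[\sup_tY_t>u]\le H/u$ for $u>0$, and $\|\sup_tY_t\|_p\le(1-p)^{-1/p}H$ for $p\in(0,1)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:width}]
\textbf{Step 1: An inequality without supremum.}
For $\mathbf x=(x_1,\dots,x_n)\in(\R^d)^n$ and $\beta\ge1$ define
\[
F_\beta(\mathbf x)\define\frac1\beta\int\log\sum_i\e^{\beta\langle\nu,x_i\rangle}\,\mu(\dd\nu),\qquad
p_i(\nu)\define\frac{\e^{\beta\langle\nu,x_i\rangle}}{\sum_j\e^{\beta\langle\nu,x_j\rangle}}.
\]
Both $\w(\{x_1,\dots,x_n\})$ and $G_\beta(\mathbf x)\define\int\sum_ip_i\langle\nu,x_i\rangle\,\dd\mu$ differ from $F_\beta(\mathbf x)$ by at most $\beta^{-1}\log n$. Write $x_{ij}=x_i-x_j$, $b_{ij}=b(x_i)-b(x_j)$ and $\sigma_{ij}=\sigma(x_i)-\sigma(x_j)$. The generator $\mathcal L$ of the $n$-point motion satisfies
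\[
\mathcal LF_\beta=\int\Big(\sum_ip_i\langle\nu,b(x_i)\rangle+\frac\beta4\sum_{i,j}p_ip_j|\sigma_{ij}^T\nu|^2\Big)\dd\mu.
\]
Let $\Pi$ be the orthogonal projection onto $\nu^\perp$. The spherical gradient of $p_i$ is $\beta p_i\sum_jp_j\Pi x_{ij}$, and linear functions are eigenfunctions of the spherical Laplacian with eigenvalue $-(d-1)$. Integration by parts and symmetrization give, for arbitrary vectors $c_i$,
\[
\int\sum_ip_i\langle\nu,c_i\rangle\,\dd\mu=\frac{\beta}{2(d-1)}\int\sum_{i,j}p_ip_j\langle\Pi x_{ij},c_i-c_j\rangle\,\dd\mu.
\]
The choice $c_i=b(x_i)-Kx_i/2$ yields
\[
\mathcal LF_\beta-\frac K2G_\beta=\frac{\beta}{4(d-1)}\int\sum_{i,j}p_ip_j\Big[2\langle\Pi x_{ij},b_{ij}\rangle-K|\Pi x_{ij}|^2+(d-1)|\sigma_{ij}^T\nu|^2\Big]\dd\mu.
\]
Assume $|x_i|\le R$ for all $i$, and put $a_{ij}\define\langle\nu,x_{ij}\rangle$. The bracket vanishes if $x_{ij}=0$. Otherwise $\nu'\define\nu-a_{ij}x_{ij}/|x_{ij}|^2$ is orthogonal to $x_{ij}$, has length at most one, and satisfies
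\[
|\sigma_{ij}^T\nu|^2\le|\sigma_{ij}^T\nu'|^2+2\|\sigma_{ij}\|^2|a_{ij}|/|x_{ij}|.
\]
Moreover, $\Pi x_{ij}=x_{ij}-a_{ij}\nu$. By $\M_\perp$ and the local Lipschitz property, the bracket is therefore at most $C_R|a_{ij}|$. Since $p_ip_j\le\e^{-\beta|a_{ij}|}$, we obtain
\[
\mathcal LF_\beta\le\frac K2F_\beta+\varepsilon_\beta,\qquad
\varepsilon_\beta\define\frac{|K|\log n}{2\beta}+C_R\sum_{i,j}\int\beta|a_{ij}|\e^{-\beta|a_{ij}|}\,\dd\mu.
\]
The functions $\varepsilon_\beta$ are uniformly bounded and tend to zero pointwise as $\beta\to\infty$.

\medskip\noindent
\textbf{Step 2: Finite sets.}
Let $S=\{x_1,\dots,x_n\}$ and let $\tau_R$ be the first time at which $\max_i|X^{x_i}_t|\ge R$. Apply It\^o's formula to $\e^{-Kt/2}F_\beta$ along the $n$-point motion and let $\beta\to\infty$. By dominated convergence, \eqref{eq:dom} holds for all bounded stopping times $\tau\le\tau_R$. By Lemma \ref{lem:lenglart}, \eqref{eq:tail} holds with the supremum restricted to $t\le\tau_R$, uniformly in $R$.

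If $x_0\in S$, then this and \eqref{eq:diam} show that $\tau_R\to\infty$ almost surely. Hence all solutions are global. By Fatou's lemma, \eqref{eq:dom} holds for all finite sets and all bounded stopping times.

\medskip\noindent
\textbf{Step 3: Compact sets.}
By monotone convergence, the tail bound in \eqref{eq:tail} extends to bounded countable sets. Taking $x_0$ together with the rational points of a ball $B$, we get for every $T>0$
\[
Z\define\sup_{x\in B\cap\mathbb Q^d}\sup_{t\le T}|X^x_t|<\infty\qquad\text{almost surely.}
\]
Choose globally Lipschitz coefficients which agree with $b,\sigma$ on $\{|x|\le R\}$, and let $\phi^R$ be their continuous flow \cite{Kunita}. On $\{Z<R\}$ we have $\phi^R_t(x)=X^x_t$ for $t\le T$ and rational $x\in B$. By continuity, $|\phi^R|<R$ on $[0,T]\times B$ on this event, so there $\phi^R(x)=X^x$ almost surely for each $x\in B$. These flows are consistent and define a continuous modification. Finally, \eqref{eq:dom} extends to compact sets by monotone convergence, and \eqref{eq:tail} follows from Lemma \ref{lem:lenglart}.
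\end{proof}

\subsection{Construction of the counterexample}\label{sec:construction}

\textbf{Constants:} Let $\alpha\define(d-1)/2$. Since $q<\alpha+1$, we can choose $q',Q,\kappa$ with
\[
q<q'<Q<\alpha+1,\qquad 0<Q-\alpha<\kappa<1.
\]
Set
\[
\gamma\define\frac{Q-1}2,\qquad C_0\define\frac{(q'-1)(Q-1)}{Q-q'},\qquad\Gamma\define169\gamma+6C_0,\qquad c_0\define\min\Big\{1,\frac{\gamma}{5C_0}\Big\}.
\]
Three more parameters are fixed later: a large $\rho\ge100$, a number $\delta\in(0,1]$, and an integer $L\ge2$ with $\rho^{\delta(L-1)}\ge4$. Define
\begin{gather*}
n_k\define L^k,\qquad r_0\define0,\qquad r_{k+1}\define\rho^{\delta n_k},\qquad h_j\define c_0\rho^{-j},\\
z_k\define h_{n_k+1},\qquad\lambda_0\define1,\qquad\lambda_k\define\lambda_{k-1}z_k^{-2}.
\end{gather*}
Then $r_1\ge1$ and $r_{k+1}\ge4r_k$. We call $[r_k,r_{k+1}]$ the $k$-th \emph{shell}. When a shell $k\ge1$ is under consideration, the \emph{height} of a radius $r$ is $h\define(r-r_k)/r_k$.

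\medskip\noindent
\textbf{Caps:} There is a constant $c_d>0$ such that, for large $\rho$, every spherical cap of radius $\ell\le1$ contains $N\define\lfloor c_d\rho^\alpha\rfloor$ disjoint caps of radius $2\ell\rho^{-1/2}$. Starting from a cap $B_\emptyset$ of radius one, we obtain caps $B_\ii$ of radius $\rho^{-j/2}$, indexed by the words $\ii=(i_1,\dots,i_j)\in\{1,\dots,N\}^j$. The doubled caps $2B_{\ii1},\dots,2B_{\ii N}$ are disjoint and lie in $B_\ii$.

Choose smooth functions $\chi_\ii\colon\Sph\to[0,1]$ which equal one on $B_\ii$ and are supported in $2B_\ii$, with $|\nabla\chi_\ii|\le2\rho^{j/2}$ and with $l$-th derivatives bounded by $C_l\rho^{lj/2}$. Let $m\define N+1$, write $W=(W^0,\dots,W^N)$, and let $e_0,\dots,e_N$ be the standard basis of $\R^m$. Define
\[
E_j(\theta)\define\sum_{|\ii|=j}\chi_\ii(\theta)e_{i_j}.
\]
Then $|E_j|\le1$ and $\|\nabla E_j\|\le2\rho^{j/2}$. On $B_\ii$ with $|\ii|\ge j$ we have $E_j=e_{i_j}$.

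\medskip\noindent
\textbf{Cutoffs:} Choose smooth functions as follows.
\begin{itemize}
\item $\varphi\colon\R\to[0,1]$ vanishes on $(-\infty,\frac12]$, equals one on $[1,\infty)$, and $|\varphi'|\le3$.
\item $\psi\colon[1,\rho]\to[0,1]$ vanishes outside $(2,\rho/2)$, equals one on $[3,\rho/3]$, and $|y\psi'(y)|\le6$.
\item $a\colon[1,\rho]\to[\gamma,\Gamma]$ equals $\Gamma$ outside $(3,\rho/3)$ and equals $\gamma$ on $[4,\rho/4]$.
\end{itemize}

\noindent
\textbf{Coefficients:} For $x=r\theta$ with $r\ge0$ and $\theta\in\Sph$ we set
\[
b(x)\define-A(r)\theta,\qquad\sigma(x)\define\theta\,v(r,\theta)^T,\qquad v(r,\theta)\define s(r)f(r,\theta)\in\R^m,
\]
where $A(0)=0$ and $A',s,f$ are as follows. Let $s_k(r)\define\sqrt{\lambda_k}(r-r_k)$. On $[0,r_1]$ we take $s=s_0$, $A'=\Gamma$ and $f=e_0$. The shell $k\ge1$ has three kinds of zones.
\begin{itemize}
\item \emph{Entrance}, $0\le h\le z_k$. Here $f=e_0$ and
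\[
s=s_{k-1}+\varphi(h/z_k)(s_k-s_{k-1}),\qquad A'=\Gamma\big(\lambda_{k-1}+\varphi(2h/z_k)(\lambda_k-\lambda_{k-1})\big).
\]
\item \emph{Level $j$}, $h_{j+1}\le h\le h_j$, for $j=n_k,\dots,1$. With $y\define h/h_{j+1}\in[1,\rho]$,
\[
s=s_k,\qquad A'=\lambda_ka(y),\qquad f=(1-\psi(y))e_0+\psi(y)E_j(\theta).
\]
\item \emph{Exit}, $h\ge h_1$. Here $s=s_k$, $A'=\Gamma\lambda_k$ and $f=e_0$.
\end{itemize}
Thus the finest caps are resolved at the lowest level.

We collect some bounds. Put $\Lambda_k\define\sqrt{\lambda_{k-1}}\,r_k=\sqrt{\lambda_k}\,r_kz_k$. Since $r_{k-1}\le r_k/4$,
\begin{equation}\label{eq:entrance}
f=e_0\quad\text{and}\quad\Lambda_k/4\le s\le2\Lambda_k\qquad\text{for }-\tfrac12\le h\le z_k.
\end{equation}
Since $A'\le\Gamma\lambda_k$ on $[0,r_{k+1}]$ for every $k$, we have
\begin{equation}\label{eq:Aupper}
A\le\Gamma\lambda_kr_k(z_k^2+h^+)\qquad\text{on }[0,r_{k+1}].
\end{equation}
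Consequently, on level $j$,
\begin{equation}\label{eq:Alevel}
A\le\lambda_kr_kh_{j+1}(5\Gamma+\gamma y)\qquad\text{for }4\le y\le\rho/4.
\end{equation}
Directly from the definition of $A'$, on shell $k$,
\begin{equation}\label{eq:Alower}
A\ge\tfrac12\gamma\lambda_kr_kh\quad\text{for }h\ge z_k,\qquad A\ge\tfrac12\Gamma\lambda_kr_kh\quad\text{for }h\ge2h_1.
\end{equation}

\begin{lemma}[Regularity and monotonicity]\label{lem:mono}
These coefficients have the properties a) and b) of Theorem \ref{thm:blowup}.
\end{lemma}

\begin{proof}
\textbf{Proof of a):} The coefficients are linear near the origin, and the formulas fit together smoothly at the boundaries of the zones. On shell $k$, their derivatives of order $l$ are bounded by a constant independent of $k$ times $\lambda_kr_{k+1}z_k^{-l}$. The logarithms of $\lambda_k$, $r_{k+1}$ and $z_k^{-1}$ are $O(n_k)$, while $\log r_k=(\delta/L)n_k\log\rho$. This gives polynomial growth.

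\medskip\noindent
\textbf{Proof of b):} Decompose $\xi\in\R^d$ as $\xi=\xi_0\theta+\xi_\perp$ with $\xi_\perp\perp\theta$. At $x=r\theta$,
\[
\langle\xi,Db\,\xi\rangle=-A'\xi_0^2-\frac Ar|\xi_\perp|^2,\qquad
|D\sigma\,\xi|_F^2=\Big|\xi_0\partial_rv+\frac1r\nabla_\theta v\,\xi_\perp\Big|^2+\frac{|v|^2}{r^2}|\xi_\perp|^2.
\]
By Young's inequality, $(q'-1)|u+u'|^2\le(Q-1)|u|^2+C_0|u'|^2$, and also $C_0\ge q'-1$. Hence
\begin{equation}\label{eq:inf}
2\langle\xi,Db\,\xi\rangle+(q'-1)|D\sigma\,\xi|_F^2\le0
\end{equation}
follows from the two inequalities
\[
\text{(i)}\quad A'\ge\gamma|\partial_rv|^2,\qquad\qquad\text{(ii)}\quad2rA\ge C_0\big(|v|^2+\|\nabla_\theta v\|^2\big).
\]
Both are clear on $[0,r_1]$. We check them on shell $k$.

Inequality (i) is clear on the exit zone and for $0\le h\le z_k/2$. For $z_k/2\le h\le z_k$ we have $|s'|\le7\sqrt{\lambda_k}$ and $A'=\Gamma\lambda_k$. On level $j$,
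\[
\partial_rv=\sqrt{\lambda_k}\big(f+y\psi'(y)(E_j-e_0)\big).
\]
Its norm is at most $\sqrt{\lambda_k}$ for $y\in[3,\rho/3]$, where $a\ge\gamma$. Elsewhere it is at most $13\sqrt{\lambda_k}$, and $a=\Gamma\ge169\gamma$. This proves (i).

For (ii) we distinguish three ranges.
\begin{itemize}
\item Let $0\le h\le z_k$. The second bound in \eqref{eq:Alower} for the preceding shell (or $A(r_1)=\Gamma r_1$ if $k=1$) gives $A(r_k)\ge\frac38\Gamma\lambda_{k-1}r_k$. By \eqref{eq:entrance}, $2rA\ge\frac34\Gamma\Lambda_k^2\ge C_0s^2$.
\item Let $z_k\le h\le2h_1$. Since $h\rho^j\le c_0$ on level $j$, we have $|v|^2+\|\nabla_\theta v\|^2\le5c_0\lambda_kr_k^2h$ throughout this range. By \eqref{eq:Alower}, $2rA\ge\gamma\lambda_kr_k^2h$, and $\gamma\ge5c_0C_0$.
\item Let $h\ge2h_1$. Then $f=e_0$, and \eqref{eq:Alower} together with $r\ge r_kh$ gives $2rA\ge\Gamma s^2$.
\end{itemize}
So \eqref{eq:inf} holds. Since $A'\ge\gamma$ everywhere, we also have $\langle\xi,Db\,\xi\rangle\le-\gamma|\xi|^2$. Therefore
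\[
2\langle\xi,Db\,\xi\rangle+(q-1)|D\sigma\,\xi|_F^2\le K|\xi|^2,\qquad K\define-2\gamma\,\frac{q'-q}{q'-1}<0.
\]
Integrating along the segment from $y$ to $x$ and using Jensen's inequality gives \eqref{eq:mono}.
\end{proof}

\subsection{Main lemma: Crossing one shell}

Rays are invariant. More precisely, $X^{r\theta}_t=R^\theta_t\theta$, where
\begin{equation}\label{eq:radial}
\dd R_t^\theta=-A(R^\theta_t)\,\dd t+v(R^\theta_t,\theta)\cdot\dd W_t,\qquad R_0^\theta=r.
\end{equation}
Fix an initial radius $r>0$ and a countable dense set $\Theta\subset\Sph$, and let $\Theta_\ii\define\Theta\cap B_\ii$. We say that $\CC\subset\Theta$ is \emph{above} a given radius (or height) at time $T$ if $R^\theta_T$ is at least this radius for all $\theta\in\CC$.

All lower bounds rest on the following comparison. Let $\CC$ be above $r'$ at a finite stopping time $T$. Suppose that $v(\cdot,\theta)$ does not depend on $\theta\in\CC$ on an interval $I\ni r'$. Start a \emph{test solution} of \eqref{eq:radial} with this common coefficient at time $T$ from $r'$. By pathwise uniqueness, two solutions of the same scalar equation cannot cross. Hence \emph{$\CC$ stays above the test solution until the latter leaves $I$}.

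Test solutions depend only on the increments of $W$ after $T$. Below, $\CC$ may be $\F_T$-measurable with finitely many possible values, and all probabilities are conditional on $\F_T$. The constants $c_1,c_2,C_1$ do not depend on $\rho,\delta,L,k$. The constants $c_\rho,C_\rho$ may depend on $\rho$, but not on $\delta,L,k$, and may change from line to line.

\begin{lemma}[Short steps]\label{lem:short}
There is a $c_1\in(0,1)$ with the following property. Consider shell $k$ and let $\theta\in B_\ii$ with $|\ii|=n_k$. Let $z_k\le\ell\le\ell'\le5\ell$, where the height $\ell'$ belongs to the shell. With probability at least $c_1$, the solution of \eqref{eq:radial} started at height $\ell$ reaches $\ell'$ within time $1/\lambda_k$ and before $\ell/2$. The same holds for the passage from height $0$ to $z_k$ before $-z_k$.
\end{lemma}

\begin{proof}
On shell $k$ we have $\frac12\le|f(\cdot,\theta)|^2\le1$. Measure heights in units of $\ell$ (in units of $z_k$ for the last assertion) and time in units of $1/\lambda_k$. By \eqref{eq:entrance} and \eqref{eq:Aupper}, on the relevant interval the drift is then bounded by $6\Gamma$, and the squared diffusion coefficient lies in $[1/128,25]$. Now apply Lemma \ref{lem:exit} a).
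\end{proof}

\begin{lemma}[Crossing one level]\label{lem:level}
There is a $c_2>0$ with the following property. Consider level $j$ of shell $k$. Let $\CC_1,\dots,\CC_n$ be non-empty unions of sets $\Theta_\ii$ with $|\ii|=n_k$. Assume that the letter $i_j$ is constant within each class $\CC_l$ and differs between classes. If all classes are above height $h_{j+1}$ at time $T$, then with probability at least
\[
c_2\min\{1,n\rho^{-Q}\}
\]
one of them is above height $h_j$ at a stopping time not exceeding $T+C_\rho/\lambda_k$.
\end{lemma}

\begin{proof}
We use the coordinate $y=h/h_{j+1}$ and measure time in units of $1/\lambda_k$. On $\frac12\le y\le\rho$ the noise coefficient is common to each class. For the class with letter $i$, start a test solution $Y^i$ at $y=1$. In this range it is driven by $W^0$ and $W^i$ only. Let $G_i$ be the event that
\begin{itemize}
\item first, $Y^i$ reaches $5$ before $\frac12$, within time $1$, and
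\item from then on, it reaches $\rho/4$ before $4$, within a time $T_\rho$ specified below.
\end{itemize}
The first part has probability at least $c_1$ by Lemma \ref{lem:short}.

On $[4,\rho/4]$ we have $f=e_i$. By \eqref{eq:Alevel} and the comparison theorem \cite[Proposition 5.2.18]{KS}, during the second part $Y^i$ dominates the solution of
\[
\dd\bar Y=-(5\Gamma+\gamma\bar Y)\,\dd t+\bar Y\,\dd B,\qquad\bar Y_0=5,
\]
where $B$ is the shifted and rescaled $W^i$. The scale function of $\bar Y$ has derivative $y^{2\gamma}\e^{-10\Gamma/y}$, and $2\gamma+1=Q$. So $\bar Y$ reaches $\rho/4$ before $4$ with probability at least $\e^{-3\Gamma}\rho^{-Q}$. Choose $T_\rho$ so that it does so within time $T_\rho$ with probability at least $\frac12\e^{-3\Gamma}\rho^{-Q}$.

Now condition on the increments of $W^0$ after $T$. Then the events $G_i$ are independent and have the same probability. The second part of $G_i$ depends only on the increments of $W^i$ after a stopping time, and $W^i$ is still a Brownian motion under the conditioning. Hence this probability is $\pi p$. Here $\pi\in[0,1]$ is the conditional probability of the first part, $\E[\pi]\ge c_1$, and $p\ge\frac12\e^{-3\Gamma}\rho^{-Q}$ is a constant. By concavity in $\pi$,
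\[
\PP\Big[\bigcup_iG_i\Big]=\E\big[1-(1-\pi p)^n\big]\ge\E[\pi]\big(1-(1-p)^n\big)\ge\frac{c_1}2\min\{1,np\}.
\]
At the first time at which some $G_i$ is completed, the corresponding class is above $y=\rho/4$. One more short step takes it above $y=\rho$ with probability at least $c_1$.
\end{proof}

We now fix the parameters. Since $N\ge c_d\rho^\alpha/2$ for large $\rho$, and $0<Q-\alpha<\kappa$, we can choose $\rho$ so large that
\begin{equation}\label{eq:rho}
c_2\min\{1,N\rho^{-Q}\}\ge\rho^{-\kappa},\qquad c_2\rho^{-Q}\ge\rho^{-\kappa-\alpha}.
\end{equation}
Let $\varepsilon\define(1-\kappa)/4$, $C_1\define\log_2(1/c_1)$ and $\delta\define\min\{1,\varepsilon/C_1\}$. Finally choose $L\ge\max\{2,\alpha/\varepsilon\}$ with $\rho^{\delta(L-1)}\ge4$.

\begin{lemma}[Crossing one shell]\label{lem:shell}
The following holds for all sufficiently large $k$. Let $|\ii|=n_{k-1}$ and let $\Theta_\ii$ be above $r_k$ at a finite stopping time $T$. Then there is a stopping time $T'\ge T$ with
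\[
\E[T'-T\mid\F_T]\le C_\rho\rho^{-\varepsilon n_k}
\]
such that, with probability at least $1-C_\rho\rho^{-\varepsilon n_k}$, some $\Theta_{\ii'}$ with $|\ii'|=n_k$ is above $r_{k+1}$ at time $T'$.
\end{lemma}

\begin{proof}
\textbf{Step 1: One attempt.}
Start with the union of the sets $\Theta_{\ii'}$ over all extensions $\ii'$ of $\ii$ of length $n_k$. A short step takes this set above height $z_k$.

Next we cross the levels $j=n_k,\dots,1$ by Lemma \ref{lem:level}. If $j>n_{k-1}$, the $j$-th letter is still free. We split the current set into $N$ classes according to this letter and keep a successful class. By \eqref{eq:rho}, this works with probability at least $\rho^{-\kappa}$. If $j\le n_{k-1}$, there is only one class, and it succeeds with probability at least $\rho^{-\kappa-\alpha}$.

After level $1$, a single set $\Theta_{\ii'}$ is above height $h_1$. On the remainder of the shell, including the heights in $[h_1/2,h_1]$, we have $f=e_0$. At most $1+\log_2(r_{k+1}/h_1)$ short steps, each at most doubling the height, lead to $r_{k+1}$. They all succeed with probability at least $c_\rho r_{k+1}^{-C_1}$.

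Altogether, an attempt takes time at most $t_k\define C_\rho n_k/\lambda_k$. It succeeds with probability at least
\[
c_\rho\,\rho^{-\kappa n_k-\alpha n_{k-1}-C_1\delta n_k}\ge c_\rho\,\rho^{-(\kappa+2\varepsilon)n_k}=:\pi_k.
\]

\noindent
\textbf{Step 2: Returning to $r_k$.}
Let $\eta\define\rho^{-(1-\varepsilon)n_k}$. At the beginning of the attempt, start a further test solution from $(1-\eta)r_k$. Let $\zeta$ be the time it needs to leave $(r_k/2,r_k)$. On this interval $f=e_0$, so the whole set $\Theta_\ii$ stays above it, whatever the outcome of the attempt. Call the attempt \emph{regular} if $\zeta>t_k$ and the exit occurs at $r_k$. After a regular attempt, $\Theta_\ii$ is again above $r_k$ when the time $\zeta$ has elapsed.

Measure radii in units of $r_k$ and time in units of $1/\lambda_{k-1}$. By \eqref{eq:entrance} and \eqref{eq:Aupper}, this test solution then has drift bounded by $\Gamma$ and diffusion coefficient in $[1/4,2]$. In these units the attempt lasts at most
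\[
\lambda_{k-1}t_k=C_\rho n_kz_k^2\le C_\rho n_k\rho^{-2\varepsilon n_k}\eta^2.
\]
Lemma \ref{lem:exit} b) shows that, for large $k$, the attempt is irregular with probability at most $C_\rho\eta$. Since $\lambda_{k-1}\ge1$, it also shows that $\E[\zeta\vee t_k]\le C_\rho\eta$.

\medskip\noindent
\textbf{Step 3: Repetition.}
We repeat the attempts as follows. If an attempt succeeds, we stop at the moment of success. If it fails and is regular, we start the next one when the time $\zeta$ has elapsed. If it fails and is irregular, we stop when the time $\zeta\vee t_k$ has elapsed. Let $T'$ be the time at which we stop.

The $(l+1)$-th attempt is started with probability at most $(1-\pi_k)^l$. The bounds of Step 2 hold conditionally on the past at its start. Summing over $l$, both the probability of stopping without success and the expectation of $T'-T$ are at most $C_\rho\eta/\pi_k$. Since $1-\kappa=4\varepsilon$, this is at most $C_\rho\rho^{-\varepsilon n_k}$.
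\end{proof}

\subsection{Proof of the blow-up theorem}

\begin{proof}[Proof of Theorem \ref{thm:blowup}]
Assertions a) and b) are contained in Lemma \ref{lem:mono}. For c), choose a large $k_0$ and the initial radius $r=r_{k_0}$. At time zero every $\Theta_\ii$ is above $r_{k_0}$. Apply Lemma \ref{lem:shell} successively for $k=k_0,k_0+1,\dots$, stopping at the first failure. Set
\[
\Sigma\define C_\rho\sum_{k\ge k_0}\rho^{-\varepsilon n_k}.
\]
A failure occurs with probability at most $\Sigma$, and the expected total time is at most $\Sigma$. So with probability at least $1-\Sigma-\Sigma/t_0$, for every $k\geq k_0$ some non-empty subset of $\Theta$ is above $r_k$ at some time in $[0,t_0]$. Since $r_k\to\infty$, and $\Sigma\to0$ as $k_0\to\infty$, the estimate in c) follows.

A continuous modification would be bounded on $[0,t_0]\times r\Sph$ and would almost surely agree with all the countably many paths $X^{r\theta}$, $\theta\in\Theta$. Hence none exists.
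\end{proof}

\section{Special case: Isotropic noise}\label{sec:special}

The noise of the counterexample acts only along rays. If the noise increments are spread evenly over the transversal directions, monotonicity is sufficient in all dimensions.

\begin{corollary}[Monotonicity suffices for isotropic noise]\label{cor:iso}
Let $\M_2$ hold. Assume that for all $x\ne y$ the quantity $|(\sigma(x)-\sigma(y))^T\nu|$ is the same for all unit vectors $\nu\perp x-y$. Then \eqref{eq:sde} is strongly complete, and \eqref{eq:dom} and \eqref{eq:tail} hold. This applies in particular to $\sigma=g\,\mathrm{Id}$ with a scalar function $g$.
\end{corollary}

\begin{proof}
Summing over an orthonormal basis of $(x-y)^\perp$ gives
\[
(d-1)|(\sigma(x)-\sigma(y))^T\nu|^2\le|\sigma(x)-\sigma(y)|_F^2.
\]
So $\M_\perp$ holds. All solutions are global by $\M_2$, and Theorem \ref{thm:width} applies.
\end{proof}

\begin{remark}[Comparison of constants]
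Let $\sigma=g\,\mathrm{Id}$, suppose that one solution is global, and consider the condition
\[
2\langle x-y,b(x)-b(y)\rangle+c\,|g(x)-g(y)|^2\le K|x-y|^2.
\]
Monotonicity is the case $c=d$. For strong completeness, \cite[Theorem 2.2]{SS} needs $c>2d-2$, and the bound on the derivative flow in \cite{Li} needs $c>2d-3$. By Theorem \ref{thm:width}, $c=d-1$ is enough.
\end{remark}

\section{Appendix: Exit estimates}

\begin{lemma}\label{lem:exit}
Let $B\ge1$ and let $\dd Y=g\,\dd t+f\cdot\dd W$ be a real It\^o process with deterministic $Y_0$. Let $\zeta$ be its exit time from $(l,u)$, and assume $|g|\le B$ and $B^{-1}\le|f|^2\le B$ before $\zeta$.
\begin{enumerate}
\item If $u-l\le B$ and $l+1/B\le Y_0\le u$, then $\PP[\zeta\le1,\,Y_\zeta=u]\ge c(B)>0$.
\item If $(l,u)=(\frac12,1)$ and $Y_0=1-\eta$ with $0<\eta\le\frac14$, then
\[
\PP[Y_\zeta=\tfrac12]+\E[\zeta]\le C(B)\eta,\qquad\PP[\zeta\le t]\le2\e^{-\eta^2/(8Bt)}\quad\text{for }0<t\le\eta/(2B).
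\]
\end{enumerate}
\end{lemma}

\begin{proof}
After $\zeta$ we may replace $g$ by zero and $f$ by a unit vector.

a) Remove the drift on $[0,1]$ by Girsanov's theorem. The density of the new measure $\mathbb Q$ has second moment at most $\e^{B^3}$. Under $\mathbb Q$, the process $Y-Y_0$ is a Brownian motion run with a clock of speed at least $1/B$. The event in question therefore occurs if this Brownian motion reaches $B$ before $-1/B$ and by time $1/B$. This has a probability $c'(B)>0$. By the Cauchy--Schwarz inequality, the event has $\PP$-probability at least $c'(B)^2\e^{-B^3}$.

b) Let $k\define4B^2$ and $\Phi(y)\define1-\e^{-k(1-y)}$. Before $\zeta$, the drift of $\Phi(Y)$ is at most $-kB\e^{-k}$. Optional stopping gives
\[
\Phi(\tfrac12)\,\PP[Y_\zeta=\tfrac12]+kB\e^{-k}\E[\zeta]\le\Phi(1-\eta)\le k\eta.
\]
If $\zeta\le t\le\eta/(2B)$, the martingale part of $Y$ moves by at least $\eta/2$ by time $t$, while its quadratic variation is at most $Bt$. The exponential martingale inequality gives the last bound.
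\end{proof}

\end{document}
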